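\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\ddd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Hidden toric symmetry in integrable systems:\\
short proofs of existence, normal form and persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of E.~A.~Kudryavtseva's theorems on hidden torus actions near singular orbits of integrable systems. Existence, persistence and reality of a hidden circle action are all read off from one period vector. The diagonal symplectic normal form of a torus action, on a manifold or on its complexification, and the persistence of this form both follow from one averaging formula and Moser's method. Since the linear model is flat, the average can be taken on a whole neighbourhood of the orbit, and no perturbed orbit has to be found. In the smooth case the normalizing map loses two derivatives instead of four.
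\end{abstract}

\section{Introduction}

Let $F=(f_1,\dots,f_n)$ be the momentum map of an integrable Hamiltonian system on a symplectic manifold $(M^{2n},\Omega)$. We do not assume that $F$ is proper. Near a singular orbit, suitable functions of $f_1,\dots,f_n$ often generate a torus action. Some of these functions may be imaginary, and then the torus acts only on a small complexification $M^\C$.

System-preserving torus actions were constructed near nondegenerate singularities by Ito \cite{ito} and Zung \cite{zung96}, and near many degenerate ones by Zung \cite{zung00,zung03}; see the survey \cite{zung04}. Kudryavtseva \cite{kud} calls them \emph{hidden toric symmetries}. Her main theorems answer two groups of questions.
\begin{itemize}
\item[(1)] When does a periodic trajectory in a singular fibre give rise to a circle action near the singular orbit? Does this action survive integrable perturbations? \cite[Theorems 2.1 and 2.2]{kud}
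\item[(2)] Does a Hamiltonian torus action, possibly with imaginary generators, have a diagonal symplectic model near an orbit? Does this model survive perturbations of the action? \cite[Theorems 3.4 and 3.10]{kud}
\end{itemize}
The answers are used to prove structural stability of singularities in \cite[\S4]{kud} and \cite{ko}.

In this paper we reprove these four theorems. The first two are combined in Theorem~\ref{thm:circle} and the last two in Theorem~\ref{thm:model}. We do not revisit the applications.

\medskip
Remarks on earlier work.

1) For (1), we continue a closed trajectory by the implicit function theorem, as in Nekhoroshev \cite{nek}, and use the classical relation between periods and the Mineur--Arnold action integral \cite{gor,zung04}. The singular orbit is then reached by analytic continuation, as in \cite{kud}, which follows Zung.

2) A linear model for a smooth compact group action is due to Weinstein \cite{wei} near a fixed point, and to Marle \cite{mar} and Guillemin--Sternberg \cite{gs} near an orbit. Our proof of Theorem~\ref{thm:model}(a) follows their pattern, with Bochner's average \cite{boc} and Moser's method \cite{mos}, and keeps track of the real structure. The model $V/\Gamma$ comes from \cite{mz,kud}. The description of hyperbolic and focus-focus blocks as cotangent lifts can be found in \cite{mm}.

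3) Close actions of a compact group on a compact manifold are conjugate (Palais \cite{pal}), and Grove and Karcher \cite{gk} obtain the conjugacy as a centre of mass. Miranda corrects Palais' conjugacy by Moser's method to make it symplectic; see \cite[Theorem 2.5]{mmz}. This is the closest precedent for our proof of Theorem~\ref{thm:model}(b). That theorem concerns smooth actions on a compact manifold with a fixed symplectic form, whereas we need open domains, holomorphic actions with a real structure, and estimates.

\medskip
Thus the tools are classical, and what we contribute is a shorter route. None of the theorems just quoted, and no lemma of \cite{kud}, is used as a black box. The simplifications with respect to \cite{kud}, which contains the only other complete proofs known to us, are the following.
\begin{itemize}
\item In \cite{kud}, the model is shown to persist by constructing a perturbed fixed point through a chain of invariant submanifolds, following the eigenspaces under the perturbation, and normalizing again. We replace all of this by the single formula \eqref{eq:Psi}. It makes sense because the model is flat and the torus acts on it by affine maps, in the hyperbolic directions too.
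\item The same average gives the model itself. We need no invariant pseudo-Riemannian metric, no reduction with parameters, and no lifting of the action to a covering.
\item The diagonal form comes from one eigenspace decomposition, without the classification of Cartan subalgebras.
\item For (1) we need neither Darboux coordinates nor a generating function. The estimates and the reality statement are properties of the period vector.
\end{itemize}

\medskip\noindent\emph{Conventions.}
We define $X_f$ by $\ddd f=\Omega(\cdot,X_f)$ and put $S^1=\R/2\pi\Z$. In the \emph{real case} we work on $\cM=M$ and set $\K=\R$. In the \emph{complex case} we work on $\cM=M^\C$, set $\K=\C$, and use the same letters for holomorphic extensions. A holomorphic object is \emph{real} if it is compatible with complex conjugation, whose fixed set is $M$.

A tilde marks perturbed objects. Estimates $O(\eps)$ hold on compact sets, with constants independent of the perturbation. We use freely that, for smooth unperturbed data, a change by $O(\eps)$ in $C^l$, $l\ge1$, changes finite-time flows and nondegenerate implicit functions by $O(\eps)$ in $C^l$. For holomorphic data, Cauchy's inequalities turn $C^0$-estimates into $C^l$-estimates for all $l$.

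\section{A hidden toric symmetry: existence and persistence}

This section answers the questions (1). Let $\mu=1$ in the real case, and let $\mu\in\C\setminus\{0\}$ in the complex case.

\begin{Theorem}\label{thm:circle}
Let $(M,\Omega,F)$ be a real-analytic integrable system, and let $m_0\in M$ be a singular point with $F(m_0)=0$. Suppose that a point $m_1\in F^{-1}(0)\subset\cM$ has the following properties:
\begin{itemize}
\item[\rm(i)] $\operatorname{rank}\ddd F(m_1)=n$;
\item[\rm(ii)] the orbit of $m_1$ contains a continuous family $\gamma_u$, $0<u\le1$, of $2\pi$-periodic trajectories of $X_{\mu f_1}$ with $m_1\in\gamma:=\gamma_1$, and the closure $C$ of their union contains a compact trajectory $\gamma_0\ni m_0$.
\end{itemize}

{\rm(a)} There are a ball $V\subset\K^n$ centred at $0$, a connected open set $U\subset\cM$ with $F(U)=V$, and a unique analytic function $I(z)=\mu z_1+O(|z|^2)$ on $V$ such that $I\circ F$ generates an $S^1$-action on $U$. The set $U$ contains every point of $C$ whose $X_{\mu f_1}$-trajectory exists for time $2\pi$. In particular, $U$ contains $\gamma_0$ and all $\gamma_u$, and $U\supset C$ if $C$ is compact. The form $\Omega$ has an analytic primitive near $\gamma$, and for any such primitive $\alpha$,
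\begin{equation}\label{eq:mineur}
I(z)=\frac1{2\pi}\oint_{c_z}\alpha+\const,
\end{equation}
where $c_z\subset F^{-1}(z)$ is a continuous family of loops near $\gamma$ with $c_0=\gamma$.

{\rm(b)} Let $k\ge2$, and let $U'\Subset U$ and $V'\Subset V$ be neighbourhoods of $m_1$ and $0$. Let $(\tilde\Omega,\tilde F)$ be a real-analytic integrable system that is $\eps$-close to $(\Omega,F)$, in $C^k$ in the real case and in $C^0(M^\C)$ in the complex case. If $\eps$ is small, there are an open set $\tilde U\supset U'$ and an analytic function $\tilde I$ on a ball $\tilde V=\tilde F(\tilde U)\supset V'$ such that $\tilde I\circ\tilde F$ generates an $S^1$-action on $(\tilde U,\tilde\Omega)$, and
\[
\tilde I(0)=0,\qquad \|\tilde I-I\|_{C^k}=O(\eps).
\]
These properties determine $\tilde I$, and the analogue of \eqref{eq:mineur} holds for it.

{\rm(c)} In the complex case, suppose in addition that
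\begin{itemize}
\item[\rm(iii)] for some arbitrarily small $a\in\R^n$, the loop $c_a$ is homologous to $\overline{c_a}$ (respectively, to $-\overline{c_a}$) in the regular part of $F^{-1}(a)$.
\end{itemize}
Then $\mu\in\R$ (respectively, $\mu\in i\R$), and $I/\mu$ and $\tilde I/\mu$ are real at the real points of their domains.
\end{Theorem}

\begin{Remark}
In \cite{kud} the conclusion of (a) reads $U\supset C$. This can only hold if the trajectories through $C$ exist for time $2\pi$, since they are orbits of the circle action. That condition is tacit in \cite{kud}, and under it the two formulations agree.
\end{Remark}

The proof is given in \S\ref{sec:circle}.

\section{Normalization of a torus action near a singular orbit}

This section answers the questions (2). Put $\varkappa=\varkappa_e+\varkappa_h$ and $T=(S^1)^r\times(S^1)^{\varkappa}$. We say that real functions $F=(I_1,\dots,I_r,J_1,\dots,J_\varkappa)$ \emph{generate a $T$-action} if this action is given by the Hamiltonian flows of
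\[
I_1,\dots,I_r,\quad J_1,\dots,J_{\varkappa_e},\quad iJ_{\varkappa_e+1},\dots,iJ_\varkappa .
\]
In the real case $\varkappa_h=0$, and the data are $C^\infty$ or real-analytic. In the complex case the data are real-analytic and $T$ acts on $M^\C$.

\subsection{The linear model}

Let $\Gamma\subset(S^1)^r$ be a finite subgroup. Let $N=\R^{2(n-r)}$, with the form $\sum\ddd x_j\wedge\ddd y_j$ and the notation $z_j=x_j+iy_j$, be a product of \emph{blocks} of the following kinds. Each block carries its own character $\chi$ of $\Gamma$.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
block & elliptic function & hyperbolic function & action of $\Gamma$\\
\hline
elliptic, $\R^2$ & $\frac12|z|^2$ & none & $\chi z$\\
hyperbolic, $\R^2$ & none & $xy$ & $\chi z$, \ $\chi=\pm1$\\
focus-focus, $\R^4$ & $\frac12(|z_1|^2-|z_2|^2)$ & $\im(z_1z_2)$ & $(\chi z_1,\bar\chi z_2)$\\
trivial, $\R^2$ & none & none & $\chi z$, \ $\chi=\pm1$\\
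\hline
\end{tabular}
\end{center}
Let $Q_1,\dots,Q_\varkappa$ be linearly independent integer combinations of these functions. The first $\varkappa_e$ of them involve only elliptic functions, and the others only hyperbolic ones. We require that no function is redundant: every hyperbolic function occurs in some $Q_\ell$, and every elliptic function either occurs in some $Q_\ell$ or belongs to a block whose character is not real.

\begin{Definition}[{\cite[\S3]{kud}}]
The \emph{linear model} is the $T$-action generated by $(\lambda,Q)$ on
\[
E=(\R^r_\lambda\times(S^1)^r_\varphi\times N)/\Gamma,\qquad
\Omega_0=\sum\ddd\lambda_s\wedge\ddd\varphi_s+\sum\ddd x_j\wedge\ddd y_j,
\]
where $\psi\in\Gamma$ acts by $(\lambda,\varphi,z)\mapsto(\lambda,\varphi+\psi,\psi^{-1}z)$. In the complex case $E$ denotes the complexification, in which $\lambda,\varphi,x,y$ are complex. The numbers $(k_e,k_h,k_f)$ of blocks of the first three kinds form the \emph{Williamson type}. The coefficients of the $Q_\ell$ give the \emph{elliptic} and \emph{hyperbolic resonances}, and the characters give the \emph{twisting resonances}.
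\end{Definition}

The standard Euclidean (or Hermitian) metric makes $E$ a flat manifold with positive injectivity radius, and $T$ acts on it by affine isometries. Let $\cO=\{\lambda=0,\ \varphi\text{ real},\ z=0\}/\Gamma$ be the central orbit, and let $K=\Gamma\times(S^1)^\varkappa$ be its stabilizer. The \emph{tubes}
\[
W_\delta=\{|\lambda|<\delta,\ |\im\varphi|<\delta,\ \|z\|<\delta\}/\Gamma,\qquad
\|z\|^2=\max_{g\in K}\max_j\big(|x_j(gz)|^2+|y_j(gz)|^2\big),
\]
form a basis of invariant neighbourhoods of $\cO$. The real part of a tube is the manifold $(D^r\times(S^1)^r\times(D^2)^{n-r})/\Gamma$, denoted $V/\Gamma$ in \cite{kud}.\footnote{For real $z$ one has $\|z\|=\max|z_j|$. Indeed, $\Gamma\times(S^1)^{\varkappa_e}$ preserves each $|z_j|$. On a hyperbolic or focus-focus block, $(S^1)^{\varkappa_h}$ acts by operators $\cos t+i\sin t\,A$, where $A$ is a real orthogonal involution permuting the coordinate planes. The $j$-th component of the image therefore has squared norm $\cos^2t\,|z_j|^2+\sin^2t\,|(Az)_j|^2$.}

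\subsection{The normal form and its persistence}

\begin{Theorem}\label{thm:model}
Let $F$ generate an effective $T$-action on the connected manifold $(\cM,\Omega)$. Suppose that $m_0\in M$ is fixed by $(S^1)^\varkappa$ and has an $r$-dimensional orbit $\cO_{m_0}$.

{\rm(a)} There are a linear model, an invariant neighbourhood $U$ of $\cO_{m_0}$, and an equivariant symplectomorphism $\phi:U\to W_\delta$ with $\phi(\cO_{m_0})=\cO$. In the real case $\phi$ is smooth, and it is analytic if the data are. In the complex case it is holomorphic and real. Moreover,
\[
\varkappa_e\le k_e+k_f,\qquad \varkappa_h\le k_h+k_f,\qquad r+\varkappa\le r+k_e+k_h+2k_f\le n,
\]
and the orbit is nondegenerate if $r+\varkappa=n$.

{\rm(b)} Let $k\ge2$ and $U'\Subset U$. Suppose that $\tilde F$ generates a $T$-action, with respect to a symplectic form $\tilde\Omega$, on an open set containing $U$. Assume that
\[
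\|\tilde F-F\|_{C^k}+\|\tilde\Omega-\Omega\|_{C^{k-1}}\le\eps;
\]
in the complex case it suffices to assume this with $C^0$-norms. If $\eps$ is small, there are an open set $\tilde U\supset U'$, invariant under the perturbed action, and an equivariant symplectomorphism $\tilde\phi$ from $(\tilde U,\tilde\Omega)$ onto a tube of the same model, with
\[
\|\tilde\phi-\phi\|_{C^{k-2}}=O(\eps).
\]
The map $\tilde\phi$ has the regularity and reality properties listed in {\rm(a)}. If the perturbation depends smoothly or analytically on a parameter, so does $\tilde\phi$.
\end{Theorem}

\begin{Remark}
In \cite[Theorem 3.4(b)]{kud} one assumes $k\ge5$, closeness of $\tilde F$ in $C^k$ and of $\tilde\Omega$ in $C^{k+n-r-2}$, and one obtains an estimate in $C^{k-4}$. This follows from (b) with $k-2$ in place of $k$. In the complex case $k$ is arbitrary, which gives \cite[Theorem 3.10(b)]{kud}.
\end{Remark}

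The proof is given in \S\S\ref{sec:lemmas}--\ref{sec:model}.

\section{Proof of Theorem \ref{thm:circle}}\label{sec:circle}

For $s\in\K^n$, let $\Phi^s$ be the time-one map of $\sum s_jX_{f_j}$, wherever it is defined. These maps preserve $F$ and commute locally.

\medskip
{\em Step 1: the period vector.}
By (i), we can complete $F$ to an analytic chart $(F,w)$ centred at $m_1$. Let $\sigma(z)$ be the point with coordinates $(z,0)$. The condition that $\Phi^{2\pi\tau}$ fixes $\sigma(z)$ is the system of $n$ equations
\begin{equation}\label{eq:period}
w\big(\Phi^{2\pi\tau}(\sigma(z))\big)=0
\end{equation}
in the $n$ unknowns $\tau$. By (ii), it holds for $z=0$ and $\tau=(\mu,0,\dots,0)$. At a solution, its derivative in $\tau$ is the matrix $2\pi(X_{f_j}w_i)$. This matrix is invertible, because the $X_{f_j}$ form a basis of the tangent space to the fibre. So \eqref{eq:period} has a locally unique analytic solution $\tau(z)$ on a small ball $V$.

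\medskip
{\em Step 2: the action function.}
Consider the loops $c_z(t)=c(z,t)=\Phi^{t\tau(z)}(\sigma(z))$, $t\in S^1$. Since $F(c(z,t))=z$,
\begin{equation}\label{eq:variation}
\Omega(\partial_{z_j}c,\partial_tc)=\sum_i\tau_i(z)\,\ddd f_i(\partial_{z_j}c)=\tau_j(z).
\end{equation}
Thus $2\pi\sum\tau_j\ddd z_j$ is the integral over $t\in S^1$ of the closed form $c^*\Omega$, and so it is closed. Define $I$ on $V$ by $\ddd I=\sum\tau_j\ddd z_j$ and $I(0)=0$. Then $I=\mu z_1+O(|z|^2)$.

If $\Omega=\ddd\alpha$ near the loops, then \eqref{eq:variation} gives $\partial_{z_j}\oint_{c_z}\alpha=2\pi\tau_j$, which is \eqref{eq:mineur}. The loop may be deformed inside its fibre, since fibres are Lagrangian.

\medskip
{\em Step 3: the circle action.}
The function $H=I\circ F$ on $F^{-1}(V)$ has $X_H=\sum\tau_j(F)X_{f_j}$. Let $D$ be the open set of points whose $X_H$-trajectory exists for time $2\pi$. Let $U$ be the component of $D$ containing $\sigma(V)$, so that $F(U)=V$.

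The time-$2\pi$ map of $X_H$ fixes the points $\sigma(z)$. Hence it fixes the points $\Phi^s(\sigma(z))$ for small $s$ and $z$, and these fill a neighbourhood of $\sigma(0)$. Being analytic, this map is the identity on $U$. So every trajectory through $U$ is $2\pi$-periodic. It therefore stays in $D$, and hence in $U$. This is the required action.

On $F^{-1}(0)$ we have $X_H=X_{\mu f_1}$. The connected set $\bigcup_{u>0}\gamma_u$ lies in $D$ and contains $m_1$, so it lies in $U$. Since $U$ is closed in $D$, it contains $C\cap D$. If $C$ is compact, then $C\subset D$, because $C$ is invariant. The gradient of any other admissible function $I$ solves \eqref{eq:period} near $z=0$, which gives uniqueness.

It remains to note that $\alpha$ exists. A tubular neighbourhood of $\gamma$ is an analytic disc bundle over a circle, or over an annulus if $\K=\C$. (The slice construction of \S\ref{sec:model}, Step 2, applied to our circle action, produces one.) The base is one-dimensional over $\K$, so the homotopy formula \eqref{eq:beta} gives a primitive there for every closed analytic $2$-form. We take $V$ so small that all $c_z$ lie in this neighbourhood. This proves (a).

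\medskip
{\em Step 4: persistence.}
Enlarge $U'$ so that it is connected. Choose a ball $\tilde V\Subset V$, centred at $0$, that contains $\overline{V'}$ and $F(\overline{U'})$. Write \eqref{eq:period} for the perturbed system, using the chart $(\tilde F,w)$. Over $\tilde V$, the equation changes by $O(\eps)$ in $C^{k-1}$, and $k-1\ge1$. So it has a unique solution $\tilde\tau$ close to $\tau$. This solution is analytic, and $\|\tilde\tau-\tau\|_{C^{k-1}}=O(\eps)$.

Steps 2 and 3 now give $\tilde I$ and $\tilde U\subset\tilde D$, with $\tilde F(\tilde U)=\tilde V$ and $\|\tilde I-I\|_{C^k}=O(\eps)$, together with uniqueness and the integral formula. The field $X_{\tilde H}$ is $O(\eps)$-close to $X_H$ near the compact set $S^1\cdot\overline{U'}$, so $U'\subset\tilde D$. Since $U'$ is connected and contains $\tilde\sigma(0)$, we get $U'\subset\tilde U$. This proves (b).

\medskip
{\em Step 5: reality.}
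Fix a small $a\in V'$ as in (iii), and a $2$-chain $S$ in the regular part of $F^{-1}(a)$ with $\partial S=c_a\mp\overline{c_a}$. Let $\pi$ be a smooth retraction of a neighbourhood of $S$ onto this fibre. Near the compact set $S$, the map $(F,\pi)$ is a diffeomorphism, and hence so is $(\tilde F,\pi)$ for small $\eps$. So for every real $b$ near $a$ we can push $S$ along the fibres of $\pi$ into the regular part of $\tilde F^{-1}(b)$. The new boundary loops are close to $\tilde c_b$ and $\overline{\tilde c_b}$, hence homotopic to them there. Thus $\tilde c_b$ is homologous to $\pm\overline{\tilde c_b}$.

On the regular part of $\tilde F^{-1}(b)$, the $1$-forms dual to the commuting frame $X_{\tilde f_j}$ are closed. Their integrals over $\tilde c_b$ are $2\pi\tilde\tau_j(b)$. Since the fields are real, their integrals over $\overline{\tilde c_b}$ are $2\pi\overline{\tilde\tau_j(b)}$. Therefore $\tilde\tau=\pm\overline{\tilde\tau}$ on an open subset of $\R^n$, and by analyticity on all of $\tilde V\cap\R^n$. As $\tilde I(0)=0$, the function $\tilde I$ is real (respectively, imaginary) there. The same argument applies to $I$ on $V\cap\R^n$, and $\mu=\tau_1(0)$. This proves (c). \qed

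\section{Blocks, averaging and the path method}\label{sec:lemmas}

We first record that orbits of Hamiltonian torus actions are isotropic. Indeed, if $X_f$ and $X_g$ are two generators, then $\Omega(X_f,X_g)=X_f(g)$ is constant along the closed trajectories of $X_f$, and so it is zero.

\begin{Lemma}\label{lem:blocks}
Let a compact abelian group $G$ act linearly and symplectically on a real symplectic space $L$. Let $A_\ell$ be commuting Hamiltonian operators on $L$ that commute with $G$ and satisfy $\exp(2\pi iA_\ell)=\Id$. Then $L$ is a product of blocks, on each of which $G$ acts as $\Gamma$ does in the table. On hyperbolic and focus-focus blocks, the $A_\ell$ are generated by integer multiples of the hyperbolic function, not all zero; on the other blocks they vanish. On elliptic and focus-focus blocks the character is not real.
\end{Lemma}

\begin{proof}
The $A_\ell$ are diagonalizable with integer eigenvalues. So $L=\bigoplus_pL_p$ is the sum of their real joint eigenspaces, indexed by integer vectors $p$. These spaces are $G$-invariant, and the symplectic form pairs $L_p$ only with $L_{-p}$.

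On $L_0$, choose a $G$-invariant compatible complex structure and diagonalize the resulting unitary action. Each eigenline is a trivial block if its character is real, and an elliptic block otherwise.

For each pair $\pm p\ne0$ we have $L_{-p}=L_p^*$. Split $L_p$ into $G$-irreducible subspaces, and split $L_{-p}$ dually. Take coordinates $u$ on one summand, orthonormal for an invariant inner product, and dual coordinates $v$. Then the form is $\sum\ddd u_j\wedge\ddd v_j$, and $A_\ell$ has the Hamiltonian $-p_\ell\,u\cdot v$. If the summand is a line, $G$ acts by signs and we have a hyperbolic block. Otherwise it is a plane, and $G$ multiplies $u=u_1+iu_2$ and $v=v_1+iv_2$ by the same non-real character. The substitution
\[
z_1=(u+iv)/\sqrt2,\qquad z_2=(\bar u+i\bar v)/\sqrt2
\]
is symplectic and gives $u\cdot v=\im(z_1z_2)$. So we have a focus-focus block.
\end{proof}

In the next lemma, $Y$ is a Euclidean or Hermitian vector space, or the model $E$. A family of points of small diameter in $Y$ has a barycentre, computed in any flat ball containing it. Affine isometries preserve barycentres.

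\begin{Lemma}\label{lem:average}
Let $G$ be $T$ or $K$. Suppose that $G$ acts on $\cM$ by an action generated as in \S3, and on $Y$ by the linear model action or by a linearization of the action on $\cM$. Let $f$ map an open subset of $\cM$ to $Y$. Then the barycentre with respect to normalized Haar measure,
\[
\langle f\rangle(x)=\int_Gg^{-1}f(gx)\,\ddd g,
\]
is equivariant wherever the integrand is defined and has small diameter. It is smooth, analytic or holomorphic if the data are, also in parameters. In the complex case it is real if $f$ is real.
\end{Lemma}

\begin{proof}
For $h\in G$ we have $g^{-1}f(ghx)=h\,(gh)^{-1}f(ghx)$, so $\langle f\rangle(hx)=h\langle f\rangle(x)$. Locally $\langle f\rangle$ is an ordinary vector-valued integral, which gives the regularity.

Conjugation commutes with the flow of a real Hamiltonian and reverses the flow of an imaginary one. So $\overline{gx}=\hat g\bar x$ in both spaces, where $g\mapsto\hat g$ inverts the last $\varkappa_h$ coordinates. This automorphism preserves $G$ and its Haar measure. Hence $\langle f\rangle$ is real if $f$ is.
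\end{proof}

\begin{Lemma}\label{lem:moser}
Let $\Omega_1=\Omega_0+\eta$ be a real symplectic form on $W_\delta$ for which the linear action is Hamiltonian. There is a real equivariant embedding $\nu:W_{\delta'}\to W_\delta$ with $\nu^*\Omega_1=\Omega_0$ in each of the following situations:
\begin{itemize}
\item[\rm(i)] $\eta$ vanishes at the points of $\cO$, and $\delta'$ is small. Then $\nu$ fixes $\cO$ pointwise.
\item[\rm(ii)] $\delta'<\delta$ is given, $\|\eta\|_{C^l}=O(\eps)$ for some $l\ge0$, and $\eps$ is small. Then $\nu$ and $\nu^{-1}$ are $O(\eps)$-close to $\Id$ in $C^l$, and the image of $\nu$ contains any given smaller tube.
\end{itemize}
The map $\nu$ is smooth, analytic or holomorphic if $\eta$ is, also in parameters.
\end{Lemma}

\begin{proof}
The maps $h_s(\lambda,\varphi,z)=(s\lambda,\varphi,sz)$, $0\le s\le1$, are real and equivariant, and they preserve the tubes. The tangent spaces of the image of $h_0$ are spanned by the generators $\partial_{\varphi_j}$. They are therefore isotropic for both forms, and $h_0^*\eta=0$. Let $R$ be the Euler field in the variables $(\lambda,z)$. The homotopy formula gives
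\begin{equation}\label{eq:beta}
\eta=\ddd\beta,\qquad \beta=\int_0^1h_s^*(\iota_R\eta)\,\frac{\ddd s}s .
\end{equation}
The integrand is regular at $s=0$, because $R$ vanishes on the image of $h_0$. The form $\beta$ is real and invariant.

Put $\Omega_t=\Omega_0+t\eta$, and define $\xi_t$ by $\iota_{\xi_t}\Omega_t=-\beta$. The flow $\nu_t$ of $\xi_t$ is real and equivariant, and
\[
\tfrac{\ddd}{\ddd t}\nu_t^*\Omega_t=\nu_t^*(-\ddd\beta+\eta)=0 .
\]
So we can take $\nu=\nu_1$, provided that the flow exists up to time $1$. In case (i), the forms $\Omega_t$ are nondegenerate near $\cO$ and $\xi_t$ vanishes on $\cO$, so the flow exists on a thin tube. In case (ii), $\beta$ and $\xi_t$ are $O(\eps)$ in $C^l$. Hence the forward and backward flows exist on any given smaller tube and are $O(\eps)$-close to $\Id$ in $C^l$.
\end{proof}

\section{Proof of Theorem \ref{thm:model}}\label{sec:model}

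{\em Step 1: the choice of the model.}
Let $\Gamma$ be the stabilizer of $m_0$ in $(S^1)^r$. It is finite, and the stabilizer in $T$ is $K=\Gamma\times(S^1)^\varkappa$. Apply Lemma~\ref{lem:blocks} to $T_{m_0}M$, with $G=\Gamma\times(S^1)^{\varkappa_e}$ and with $A_\ell$ the linearizations of $X_{J_\ell}$ for $\ell>\varkappa_e$.

The vectors fixed by $K$ form a product of trivial blocks, hence a symplectic subspace. It contains the vectors $X_{I_s}(m_0)$, which are independent and pairwise skew-orthogonal. Completing them to a symplectic basis of this subspace, we get a symplectic splitting
\begin{equation}\label{eq:split}
T_{m_0}M=\R^r_\lambda\times\R^r_\varphi\times N,\qquad \partial_{\varphi_s}=X_{I_s}(m_0),
\end{equation}
where $N$ is a product of blocks and $K$ acts only on $N$.

The restrictions of the characters to $(S^1)^{\varkappa_e}$ and the eigenvalues of the $A_\ell$ give the integer coefficients of the $Q_\ell$. A non-real character of $G$ is either nontrivial on $(S^1)^{\varkappa_e}$ or non-real on $\Gamma$, so no function is redundant. This defines $E$ with its $T$-action. The independence of the $Q_\ell$ is checked in Step 3.

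\medskip
{\em Step 2: the normal form.}
Take a real chart $f$ near $m_0$ with values in $T_{m_0}\cM$, such that $f(m_0)=0$ and $\ddd f(m_0)=\Id$. Its average $\langle f\rangle$ over $K$ has the same properties and is $K$-equivariant. Using \eqref{eq:split}, put
\[
P(\lambda,\varphi,z)=\varphi\cdot\langle f\rangle^{-1}(\lambda,0,z).
\]
Here $\varphi$ acts by the flows of $I_1,\dots,I_r$; in the complex case the times have small imaginary parts. Since $\langle f\rangle$ is $K$-equivariant, $P$ descends to a real $T$-equivariant map on a thin tube of $E$.

At the origin, $\ddd P$ is the identification \eqref{eq:split}. By equivariance, $P^*\Omega=\Omega_0$ at all points of $\cO$, and $P$ is a local diffeomorphism there. It maps the compact set $\cO=(S^1)^r/\Gamma$ bijectively onto $\cO_{m_0}$, so it embeds a thin tube. Lemma~\ref{lem:moser}(i), applied to $\Omega_1=P^*\Omega$, gives a map $\nu$. The required normalization is $\phi=(P\circ\nu)^{-1}$.

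\medskip
{\em Step 3: the inequalities.}
If the $Q_\ell$ were dependent, a one-parameter subgroup of $T$ would act trivially on $U$. It would then act trivially on the connected manifold $\cM$, because it preserves a Riemannian metric. This contradicts effectiveness. So the $Q_\ell$ are independent.

There are $k_e+k_f$ elliptic and $k_h+k_f$ hyperbolic functions, which gives the inequalities. If $r+\varkappa=n$, there are no trivial blocks and the $Q_\ell$ span all these $n-r$ functions. They then span a Cartan subalgebra, that is, the orbit is nondegenerate. This proves (a).

\medskip
{\em Step 4: persistence.}
Identify $U$ with $W_\delta$ by means of $\phi$. Choose $\delta_0<\delta_1<\delta_2<\delta_3<\delta$ with $U'\subset W_{\delta_0}$. For $g\in T$, write $gx$ for the linear action and $\tilde gx$ for the perturbed one.

The generating fields of the two actions are $O(\eps)$-close in $C^{k-1}$, and each $g$ is a composition of their flows for times at most $2\pi$. So on $W_{\delta_3}$ the maps $x\mapsto g^{-1}\tilde gx$ are $O(\eps)$-close to $\Id$ in $C^{k-1}$, uniformly in $g$. The same is true of their barycentre
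\begin{equation}\label{eq:Psi}
\Psi(x)=\int_Tg^{-1}\tilde gx\,\ddd g .
\end{equation}
By Lemma~\ref{lem:average}, $\Psi$ is real and $\Psi(\tilde gx)=g\Psi(x)$.

Let $Z=\{x\in W_{\delta_3}:\Psi(x)\in W_{\delta_2}\}$. This set lies in $W_{\delta_2+O(\eps)}$, so the perturbed orbits of its points stay in $W_{\delta_3}$. By equivariance of $\Psi$, they stay in $Z$. For $y\in W_{\delta_2}$, every solution of $\Psi(x)=y$ is $O(\eps)$-close to $y$. Since $k-1\ge1$, the contraction principle gives exactly one solution. Thus $\Psi:Z\to W_{\delta_2}$ is an equivariant diffeomorphism.

The linear action on $W_{\delta_2}$ is therefore Hamiltonian for $\Omega_1=\Psi_*\tilde\Omega$, and $\|\Omega_1-\Omega_0\|_{C^{k-2}}=O(\eps)$. Lemma~\ref{lem:moser}(ii) gives $\nu:W_{\delta_1}\to W_{\delta_2}$. Put
\[
\tilde U=\Psi^{-1}(\nu(W_{\delta_1}))\subset Z,\qquad \tilde\phi=\nu^{-1}\circ\Psi:\tilde U\to W_{\delta_1}.
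\]
Then $\tilde\phi$ is a real equivariant symplectomorphism, and it is $O(\eps)$-close to $\Id$ in $C^{k-2}$. For small $\eps$ we have $\tilde U\supset W_{\delta_0}\supset U'$. The regularity of $\tilde\phi$, also in parameters, follows from Lemmata~\ref{lem:average} and~\ref{lem:moser}. This proves (b). \qed

\begin{thebibliography}{99}

\bibitem{boc} S.~Bochner, Compact groups of differentiable transformations, Ann. of Math. 46 (1945), 372--381.

\bibitem{gor} W.~B.~Gordon, On the relation between period and energy in periodic dynamical systems, J. Math. Mech. 19 (1969), 111--114.

\bibitem{gk} K.~Grove, H.~Karcher, How to conjugate $C^1$-close group actions, Math. Z. 132 (1973), 11--20.

\bibitem{gs} V.~Guillemin, S.~Sternberg, A normal form for the moment map, in: Differential Geometric Methods in Mathematical Physics, Reidel, 1984, 161--175.

\bibitem{ito} H.~Ito, Action-angle coordinates at singularities for analytic integrable systems, Math. Z. 206 (1991), 363--407.

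\bibitem{kud} E.~A.~Kudryavtseva, Hidden toric symmetry and structural stability of singularities in integrable systems, Eur. J. Math. 8 (2022), no.~4; arXiv:2008.01067.

\bibitem{ko} E.~A.~Kudryavtseva, A.~A.~Oshemkov, Structurally stable non-degenerate singularities of integrable systems, arXiv:2112.00130.

\bibitem{mar} C.-M.~Marle, Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 227--251.

\bibitem{mm} P.~Mir, E.~Miranda, Rigidity of cotangent lifts and integrable systems, arXiv:2006.12477.

\bibitem{mmz} E.~Miranda, Ph.~Monnier, N.~T.~Zung, Rigidity of Hamiltonian actions on Poisson manifolds, Adv. Math. 229 (2012), 1136--1179; arXiv:1102.0175.

\bibitem{mz} E.~Miranda, N.~T.~Zung, Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 819--839.

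\bibitem{mos} J.~Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{nek} N.~N.~Nekhoroshev, The Poincar\'e--Lyapunov--Liouville--Arnol'd theorem, Funct. Anal. Appl. 28 (1994), 128--129.

\bibitem{pal} R.~S.~Palais, Equivalence of nearby differentiable actions of a compact group, Bull. Amer. Math. Soc. 67 (1961), 362--364.

\bibitem{wei} A.~Weinstein, Lectures on Symplectic Manifolds, CBMS Regional Conf. Ser. in Math. 29, Amer. Math. Soc., 1977.

\bibitem{zung96} N.~T.~Zung, Symplectic topology of integrable Hamiltonian systems, I: Arnold--Liouville with singularities, Compositio Math. 101 (1996), 179--215.

\bibitem{zung00} N.~T.~Zung, A note on degenerate corank-one singularities of integrable Hamiltonian systems, Comment. Math. Helv. 75 (2000), 271--283.

\bibitem{zung03} N.~T.~Zung, Actions toriques et groupes d'automorphismes de singularit\'es des syst\`emes dynamiques int\'egrables, C. R. Acad. Sci. Paris, Ser. I 336 (2003), 1015--1020.

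\bibitem{zung04} N.~T.~Zung, Torus actions and integrable systems, arXiv:math/0407455.

\end{thebibliography}

\end{document}
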